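# A short proof of the Kramer–Shelah–Tent–Thomas dichotomy for asymptotic cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a uniform lattice in a connected semisimple Lie group with an absolutely simple factor of real rank at least 2. Kramer, Shelah, Tent and Thomas proved that, up to homeomorphism, Γ has one asymptotic cone if the Continuum Hypothesis holds and $2^{2^{\aleph_0}}$ if it fails. We give a short proof. The ultrafilters are constructed in one step from the theorems of Sikorski, Ramsey and Fubini. The field that distinguishes the cones is found, by a matrix computation, in the space of directions at a single point.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathfrak c=2^{\aleph_0}$. The letters $D,D'$ denote nonprincipal ultrafilters on $\mathbb N$.

Let $X$ be a metric space with base point $o$. The *asymptotic cone* $\operatorname{Con}_D(X)$ consists of the sequences $(x_n)$ with $d(o,x_n)/n$ bounded. The distance is $\lim_D d(x_n,y_n)/n$, and sequences at distance zero are identified. Quasi-isometric spaces have bi-Lipschitz equivalent cones.

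**Theorem** [KSTT]. *Let $G$ be a connected semisimple Lie group with an absolutely simple factor of real rank at least 2, and let Γ be a uniform lattice in $G$.*

*(a) If CH holds, Γ has a unique asymptotic cone up to homeomorphism.*

*(b) If CH fails, Γ has $2^{\mathfrak c}$ asymptotic cones up to homeomorphism.*

### Previous work

The proof in [KSTT] quotes work of Kramer–Tent and Thornton that identifies the cone with an affine building over a Robinson field (see [KT, Th]). It recovers that field from the building at infinity, using rigidity theorems of Kleiner–Leeb and Tits. Part (a) is due to Thornton, who used Hahn series. Kramer and Tent [KT] note that saturation suffices, and we follow that route.

For (b), the ultrafilters of [KSTT] are built by a recursion of length $\mathfrak c$. Each step uses a maximal filter modulo which a family of functions is independent, and the theory of supports for such filters from [Sh, VI.3]. Farah and Shelah [FS] extended the count of ultrapowers to all unstable theories. They need only one chain per ultrafilter, but still use these maximal filters and supports. I know of no simpler treatment.

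### What is new

1. **The ultrafilter construction** (Proposition 2) replaces all of [KSTT, §4] and the lemmas it imports from [Sh]. We map $\mathcal P(\mathbb N)$ into a measure algebra. Countable supports are then automatic, and Fubini's theorem reduces consistency to a statement about finitely many coordinates.

2. **The geometric invariant** is a residue field, seen at one point (Lemma 8). We need neither the Robinson field, nor the identification of the cone with an algebraic affine building, nor the building at infinity. For reduced root systems, Appenzeller [A] identifies the local building as part of a general theory of such affine buildings. Our direct argument works for all root systems.

3. **The bound on asymmetric gaps** (Lemma 3) is proved by naming each gap with one element. The proof in [KSTT] is an induction on cardinality with three cases.

The proof also covers groups with infinite centre, whereas the argument in [KSTT] takes the centre to be finite.

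The stationary-set coding in Section 4 is Shelah's, as used in [KSTT, FS]. The counting strategy and the use of Ramsey's theorem come from [KSTT]. Mapping a power set to a complete Boolean algebra is a known device [BF, MS].

### Quoted results

We use two classical rigidity theorems, from the same two sources as [KSTT]. Neither says anything about dependence on the ultrafilter.

**Theorem KL** (Kleiner–Leeb [KL, Theorems 1.2.1–1.2.3]; for (ii) see also [Kr, Theorem C]). *Let $Y_i,Y_i'$ $(1\le i\le m)$ be asymptotic cones of irreducible symmetric spaces of noncompact type, and let $b\geq0$.*

*(i) If $\mathbb R^b\times\prod Y_i$ and $\mathbb R^b\times\prod Y_i'$ are homeomorphic, then after renumbering each $Y_i$ is homeomorphic to $Y_i'$.*

*(ii) If $Y_1$ and $Y_1'$ come from spaces of rank at least 2 and are homeomorphic, then they are isometric after rescaling.*

**Theorem T** (Tits [T, 5.8]). *Let $\mathbf G,\mathbf G'$ be adjoint absolutely simple groups of relative rank at least 2 over fields $k,k'$ of characteristic zero. If their spherical buildings are isomorphic, then $k\cong k'$.*

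Everything else we use is textbook material. In particular:

- **Sikorski's theorem** [Si]. A homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.
- **Solovay's theorem** [J, Ch. 8]. A stationary subset of a regular uncountable cardinal λ splits into λ stationary sets.

## 2. The field $k_D$

Let $R_D=\mathbb R^{\mathbb N}/D$. This is a real closed field of cardinality $\mathfrak c$. For $a=[a_n]\in R_D$ put
$$\ell(a)=\lim\nolimits_D \tfrac1n\log|a_n|\in[-\infty,\infty].$$
Then $O=\{a:\ell(a)\le0\}$ is a convex subring containing $\mathbb R$, with maximal ideal $\mathfrak m=\{a:\ell(a)<0\}$. Our invariant is the ordered field
$$k_D=O/\mathfrak m .$$
The residue map $a\mapsto\bar a$ is weakly increasing. We recall a standard fact.

**Lemma 1.** *Some real closed field $F$ with $\mathbb R\subseteq F\subseteq O$ maps isomorphically onto $k_D$.*

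*Proof.* Take $F$ maximal among the subfields of $O$ containing $\mathbb R$. An element of $R_D$ algebraic over $F$ is bounded in absolute value by an element of $F$, so it lies in $O$. Hence $F$ is algebraically closed in $R_D$, and is real closed.

Suppose $a\in O$ has residue outside $\bar F$. Then $\bar a$ is transcendental over $\bar F$, since $k_D$ is ordered. So $p(a)$ is a unit of $O$ for every nonzero $p\in F[x]$. This gives $F(a)\subseteq O$, contrary to maximality. ∎

## 3. Constructing the ultrafilters

For a linear order $A$, write $A^*$ for its reverse and $\operatorname{cf}A$ for its cofinality. A *gap* in a linear order is a partition $(A,B)$ with $A<B$ such that $\operatorname{cf}A$ and $\operatorname{cf}B^*$ are both uncountable. It is *asymmetric* if these two cardinals differ.

An order embedding $I\subseteq L$ is *tight* if there is no gap $(A,B)$ of $I$ and $x\in L$ with $A<x<B$. (These are the invariant embeddings of [KSTT].) Tightness is preserved by reversing both orders, by passing to a convex subset of $I$, and by shrinking $L$.

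**Proposition 2.** *Every infinite linear order $I$ with $|I|\le\mathfrak c$ embeds tightly in some $k_D$.*

*Proof.* **Step 1: passing to a measure algebra.** Let $\Omega=\mathbb N^I$. A *cylinder* is a subset of Ω that depends on finitely many coordinates.

There is a sequence $(q_n)$ in Ω that meets every nonempty cylinder and satisfies $q_n(t)\le n$ for all $n,t$. To get one, regard the set $I$, ignoring its order, as a subset of the Cantor set. List the countably many continuous functions from the Cantor set to $\mathbb N$, inserting the constant function 1 as often as the bound requires.

Thus $C\mapsto C^\sharp=\{n:q_n\in C\}$ embeds the Boolean algebra of cylinders in $\mathcal P(\mathbb N)$.

Give $m\in\mathbb N$ mass $2^{-m}$, and give Ω the product σ-algebra and product measure. Each measurable set depends on countably many coordinates. The algebra $\mathfrak B$ of measurable sets modulo null sets is complete. By Sikorski's theorem there is a Boolean homomorphism
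$$h:\mathcal P(\mathbb N)\to\mathfrak B\quad\text{with}\quad h(C^\sharp)=[C]\ \text{ for all cylinders }C .$$

For each real sequence $a$ and each $m\in\mathbb N$, choose a measurable set $E_{a,m}$ representing $h(\{n:m<a_n\})$. Choose a countable $S_a\subseteq I$ such that all the sets $E_{a,m}$ $(m\in\mathbb N)$ depend only on coordinates in $S_a$. For $t\in I$ put
$$U_{a,t}=\{n:q_n(t)<a_n\},\qquad V_{a,t}=\{x\in\Omega:x\in E_{a,x(t)}\}.$$
Then $h(U_{a,t})=[V_{a,t}]$. Indeed, the countably many cylinders $C_m=\{x:x(t)=m\}$ cover Ω, and both sides meet $[C_m]$ in $[E_{a,m}\cap C_m]$.

**Step 2: consistency.** We claim that the following sets have the finite intersection property:
$$\{n:q_n(r)<q_n(s)\}\qquad(r<s),\tag{1}$$
$$\{n: n\in U_{a,r}\Leftrightarrow n\in U_{a,s}\}\qquad(r<s,\ [r,s]\cap S_a=\emptyset).\tag{2}$$

Take finitely many of them, and let $T\subseteq I$ be the finite set of all $r,s$ involved. Let $W$ be the set of $x\in\Omega$ that are strictly increasing on $T$ and satisfy $x\in V_{a,r}\Leftrightarrow x\in V_{a,s}$ for each triple $(a,r,s)$ involved. The image under $h$ of our intersection is at least $[W]$, so it suffices to show that $W$ has positive measure.

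Every point of $\mathbb N^T$ has positive mass. By Fubini's theorem, it therefore suffices to find, for each $z\in\mathbb N^{I\setminus T}$, one $y\in\mathbb N^T$ with $(y,z)\in W$.

Fix $z$. Colour each strictly increasing $y:T\to\mathbb N$ by the truth values of the statements $(y,z)\in V_{a,t}$, for $t\in T$ and the finitely many $a$ involved. By Ramsey's theorem there is an infinite $M\subseteq\mathbb N$ such that all strictly increasing $y:T\to M$ have the same colour.

Given one of our triples $(a,r,s)$, choose strictly increasing $y,y':T\to M$ that agree outside $[r,s]$ and satisfy $y(s)=y'(r)$. (If $T\cap[r,s]$ has $p$ elements, reserve $2p-1$ consecutive elements of $M$ for them. Let $y$ use the first $p$ and $y'$ the last $p$.) The points $(y,z)$ and $(y',z)$ agree on $S_a$, and $E_{a,y(s)}=E_{a,y'(r)}$. Hence
$$(y,z)\in V_{a,s}\iff(y',z)\in V_{a,r}.$$
So the common colour gives the same truth value to $(a,r)$ and $(a,s)$. This holds for each triple, so every strictly increasing $y:T\to M$ has $(y,z)\in W$. The claim follows.

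**Step 3: the embedding.** Let $D$ be any ultrafilter containing the sets (1) and (2), and put $f_t=[q_n(t)]$. By (1), $t\mapsto f_t$ is strictly increasing. No $q_n$ is injective on the infinite set $I$, so $D$ is nonprincipal.

Since $1\le q_n(t)\le n$, we have $f_t\in O$. Since $f_s-f_r\ge1$ for $r<s$, the map $t\mapsto\bar f_t$ embeds $I$ in $k_D$.

Suppose $(A,B)$ is a gap of $I$ and the residue of $[a_n]\in O$ lies between the images of $A$ and $B$. As $S_a$ is countable, there are $r\in A$ and $s\in B$ with $[r,s]\cap S_a=\emptyset$. But $f_r<[a_n]<f_s$, so $U_{a,r}\in D$ and $U_{a,s}\notin D$. This contradicts (2). ∎

## 4. Many fields when CH fails

**Lemma 3.** *An infinite linear order $L$ has at most $|L|$ asymmetric gaps.*

*Proof.* Fix a well-ordering $\prec$ of $L$, and let $(A,B)$ be an asymmetric gap. Call $a\in A$ a *record* if it is $\prec$-least in $\{x\in A:x\ge a\}$. Call $b\in B$ a *record* if it is $\prec$-least in $\{x\in B:x\le b\}$.

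The $\prec$-least element of any nonempty final segment of $A$ is a record. So the records of $A$ are cofinal in $A$, and on them $\prec$ agrees with $<$. The same holds for $B^*$.

Since $\operatorname{cf}A\ne\operatorname{cf}B^*$, the two sets of records cannot be $\prec$-cofinal in each other. So some record $c$ on one side comes $\prec$-after all records on the other side. If $c\in B$, then
$$\{x\in L: x<c\text{ and }x\prec c\}$$
contains every record of $A$ and no element of $B$. Its downward closure is therefore $A$. The case $c\in A$ is symmetric. Thus the gap is determined by $c$ and the side on which $c$ lies. ∎

For the rest of this section assume $\mathfrak c\ge\omega_2$.

Write $A\sim B$ if the linear orders $A$ and $B$ have tight cofinal embeddings into a common linear order. Call a family of linear orders *separated* if its members have cardinality at most $\mathfrak c$ and uncountable cofinality, and $A\not\sim B$ for distinct members. Since $A\sim B$ implies $\operatorname{cf}A=\operatorname{cf}B$, the family $\{\omega_1,\omega_2\}$ is separated.

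**Lemma 4.** *Let λ be regular with $\omega_2\le\lambda\le\mathfrak c$, and let $\mathcal A_i$ $(i<\lambda)$ be separated families. Then there is a separated family of size $\prod_i|\mathcal A_i|$ whose members have cofinality λ.*

*Proof.* By Solovay's theorem, choose $e:\lambda\to\lambda$ such that $\{\delta<\lambda:\operatorname{cf}\delta=\omega_1,\ e(\delta)=i\}$ is stationary for each $i$. For $F\in\prod_i\mathcal A_i$, form the ordered sum
$$J_F=\sum_{\alpha<\lambda}F(e(\alpha))^* .$$
It has cofinality λ and cardinality at most $\mathfrak c$.

Suppose $J_F$ and $J_{F'}$ are tightly and cofinally embedded in $L$. Let $L_\delta$ and $L'_\delta$ be the downward closures in $L$ of their first δ summands. These form two continuous increasing chains of proper initial segments, each with union $L$. Hence $L_\delta=L'_\delta$ on a closed unbounded set of δ.

Given $i$, choose such a δ with $\operatorname{cf}\delta=\omega_1$ and $e(\delta)=i$. Cutting $J_F$ just before summand δ gives a gap. By tightness, that summand $F(i)^*$ is coinitial in $L\setminus L_\delta$. The same is true of $F'(i)^*$. Reversing the orders gives $F(i)\sim F'(i)$, so $F(i)=F'(i)$. Thus $F=F'$. ∎

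**Proposition 5.** *If CH fails, there are $2^{\mathfrak c}$ pairwise nonisomorphic fields $k_D$.*

*Proof.* Let $\theta=\max(\omega_2,\operatorname{cf}\mathfrak c)$. Choose regular cardinals $\lambda_i\in[\omega_2,\mathfrak c]$ for $i<\theta$, with repetitions allowed, whose sum is $\mathfrak c$.

Applied to copies of $\{\omega_1,\omega_2\}$, Lemma 4 gives a separated family of size $2^{\lambda_i}$ for each $i$. Applied to these families, it gives a separated family $\mathcal J$ of size $\prod_i2^{\lambda_i}=2^{\mathfrak c}$ whose members have cofinality θ.

By Proposition 2, each order $J+\omega_1^*$ with $J\in\mathcal J$ embeds tightly in some $k_D$. Such an embedding gives a gap $(A,B)$ of $k_D$ with $J$ cofinal in $A$ and $\omega_1^*$ coinitial in $B$. This gap is asymmetric, because $\theta\ne\omega_1$. Distinct members of $\mathcal J$ cannot give the same gap, because $\mathcal J$ is separated.

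By Lemma 3, one order type of $k_D$ therefore accommodates at most $\mathfrak c$ members of $\mathcal J$. So there are $2^{\mathfrak c}$ order types. The fields are real closed, so their isomorphisms preserve order. ∎

## 5. The cone of a symmetric space

Let $\mathfrak g$ be a noncompact simple real Lie algebra. Fix a Cartan decomposition $\mathfrak k\oplus\mathfrak p$, a maximal abelian subspace $\mathfrak a\subseteq\mathfrak p$, and a closed Weyl chamber $\mathfrak a^+$. Choose a basis of $\mathfrak g$ that diagonalizes $\operatorname{ad}\mathfrak a$ and is orthonormal for the inner product given by the Cartan involution.

The adjoint group of $\mathfrak g$ then becomes an algebraic group $\mathbf G\subseteq \mathrm{SL}_\nu$ over $\mathbb R$, and each $H\in\mathfrak a$ becomes a matrix $\operatorname{diag}(h_1,\dots,h_\nu)$. With $K=\mathbf G(\mathbb R)\cap \mathrm O(\nu)$, we have $\mathbf G(\mathbb R)=K\exp(\mathfrak a^+)K$. The metric on the symmetric space $X=\mathbf G(\mathbb R)/K$ is given by
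$$d(o,go)^2=\sum_i(\log\sigma_i(g))^2,$$
where $o=K$ and the $\sigma_i(g)$ are the singular values of $g$.

The group $\mathbf G(R_D)$ is the ultrapower of $\mathbf G(\mathbb R)$. For $g=[g_n]$ in it, put
$$|g|=\lim\nolimits_D\frac{d(o,g_no)}n=\Big(\sum_i\ell(\sigma_i(g))^2\Big)^{1/2},\tag{3}$$
with singular values computed in $R_D$. Then $Y_D=\operatorname{Con}_D(X)$ is the metric quotient of the group $\{g:|g|<\infty\}$ under the pseudometric $|g^{-1}g'|$. In particular, $Y_D$ is homogeneous.

The stabilizer of the base point $o\in Y_D$ is $\mathbf G(O)$, the group of elements with entries in $O$. This follows from (3), because the singular values have product 1 and the largest is within a factor ν of the largest absolute value of an entry.

**Proposition 6.** *If CH holds, all the cones $Y_D$ are isometric.*

*Proof.* Let $F_0\subseteq\mathbb R$ be a countable field over which $\mathbf G$ is defined. Expand the ordered field $R_D$ by constants for the elements of $F_0$ and for $\rho=[e^n]$. Since ρ exceeds every real number, the ordered field $F_0(\rho)$ does not depend on $D$. By quantifier elimination for real closed fields, the expanded structures are elementarily equivalent.

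They are nonprincipal ultraproducts over $\mathbb N$ in a countable language, so they are $\aleph_1$-saturated. Under CH they have cardinality $\aleph_1$, so they are isomorphic [CK, §§5.1, 6.1].

An isomorphism preserves $\mathbf G$, singular values, and the function $\ell(a)=\inf\{p\in\mathbb Q:|a|<\rho^p\}$. By (3), it induces an isometry of the cones. ∎

We now drop CH and compute the directions at $o$. Fix $D$, and use Lemma 1 to regard $k=k_D$ as a subfield of $O$. Then $\mathbf G(k)\subseteq\mathbf G(O)$, and reduction $g\mapsto\bar g$ is a homomorphism $\mathbf G(O)\to\mathbf G(k)$ that is the identity on $\mathbf G(k)$.

Let Σ be the set of nontrivial geodesic segments in $Y_D$ starting at $o$, modulo angle zero, with the angle as metric. The group $\mathbf G(O)$ acts on Σ by isometries.

For $H\in\mathfrak a$ write $\rho^H=[\exp(nH)]$. By (3), $H\mapsto\rho^Ho$ embeds $\mathfrak a$ isometrically in $Y_D$. Let $\mathbb S$ be the unit sphere of $\mathfrak a$. For $H\in\mathbb S$, let $c_H\in\Sigma$ be the direction of $t\mapsto\rho^{tH}o$. Then $H\mapsto c_H$ is isometric for the angle metric on $\mathbb S$. Put
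$$P_H=\{g\in\mathbf G(k):g_{ij}=0\text{ whenever }h_i<h_j\}.$$

**Lemma 7.** *If $g\in\mathbf G(O)$ and $\bar g\in P_H$, then $gc_H=c_H$.*

*Proof.* The value of ℓ on the $(i,j)$ entry of $\rho^{-tH}g\rho^{tH}$ is
$$t(h_j-h_i)+\ell(g_{ij}).$$
We always have $\ell(g_{ij})\le0$, and the inequality is strict when $h_i<h_j$. So for all small $t\geq0$ every entry lies in $O$. Hence $g\rho^{tH}o=\rho^{tH}o$ for these $t$. ∎

Let $\Delta=\Delta(\mathbf G,k)$ be the spherical building of $k$-parabolic subgroups, with its standard metric. The torus with Lie algebra $\mathfrak a$ remains maximal split over $k$. Indeed, the centralizer of $\mathfrak a$ in $\mathfrak g$ is the sum of $\mathfrak a$ and a space of skew-symmetric matrices, and no nonzero skew-symmetric matrix is diagonalizable over an ordered field.

The usual description of Δ ([BT], [T, Ch. 5]) therefore reads as follows.

- Δ is thick, $\mathbb S$ is an isometrically embedded apartment, and any two points lie in a translate $g\mathbb S$ with $g\in\mathbf G(k)$.
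- Every $\mathbf G(k)$-orbit meets $\mathbb S^+=\mathbb S\cap\mathfrak a^+$ exactly once. The stabilizer of $H\in\mathbb S^+$ is the parabolic subgroup $P_H$.
- The Weyl group acts on $\mathbb S$ through elements $w\in K$ normalizing $\mathfrak a$, by $w\cdot H=wHw^{-1}$.

**Lemma 8.** *Σ is isometric to $\Delta(\mathbf G,k_D)$.*

*Proof.* Define $\Phi:\Delta\to\Sigma$ by $\Phi(g\cdot H)=gc_H$ for $g\in\mathbf G(k)$ and $H\in\mathbb S^+$. By Lemma 7, Φ is well defined, and it is $\mathbf G(k)$-equivariant.

For $w\in K$ normalizing $\mathfrak a$ we have $wc_H=c_{wHw^{-1}}$. So $\Phi(H)=c_H$ on all of $\mathbb S$, and Φ is isometric on every translate $g\mathbb S$. Any two points lie in such a translate, so Φ is an isometric embedding.

It remains to prove that Φ is onto. By the Cartan decomposition, a point of $Y_D$ is represented by $(u_n\exp(nH_n)o)$ with $u_n\in K$ and $(H_n)$ bounded in $\mathfrak a^+$. Replacing $H_n$ by its $D$-limit does not change the point. So the point is $u\rho^{tH}o$ for some $u\in\mathbf G(O)$, $H\in\mathbb S^+$ and $t\ge0$.

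The space $Y_D$ is CAT(0), being an ultralimit of CAT(0) spaces, so its geodesics are unique. Hence every direction has the form $uc_H$. Finally, $\bar u^{-1}u$ reduces to the identity, so Lemma 7 gives
$$uc_H=\bar uc_H=\Phi(\bar u\cdot H).\qquad∎$$

**Proposition 9.** *Let $\mathfrak g$ be absolutely simple of real rank at least 2. If $Y_D$ and $Y_{D'}$ are homeomorphic, then $k_D\cong k_{D'}$.*

*Proof.* By Theorem KL(ii) there is a homothety from $Y_D$ onto $Y_{D'}$. By homogeneity we may assume it preserves base points. It preserves angles, so Lemma 8 gives an isometry from $\Delta(\mathbf G,k_D)$ onto $\Delta(\mathbf G,k_{D'})$.

This isometry is simplicial. Indeed, in a thick spherical building of positive dimension, the open chambers are the components of the set of points with a Euclidean neighbourhood, and the simplices are the intersections of closed chambers. Theorem T now applies. ∎

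## 6. Proof of the Theorem

Let $X_1,\dots,X_m$ be the symmetric spaces of the noncompact simple factors of $G$. Number them so that $X_1$ comes from an absolutely simple factor of real rank at least 2.

Take an Iwasawa decomposition $G=\widetilde KAN$ [Kn, Ch. VI]. The centre $Z$ of $G$ is discrete and cocompact in the connected group $\widetilde K$. So $Z$ is a finitely generated abelian group, of some rank $b\ge0$, and $ZAN\cong Z\times AN$ is closed and cocompact in $G$. The group $AN$ acts simply transitively by isometries on $\prod X_i$.

By the Švarc–Milnor lemma for locally compact groups [CdH, 4.C.5], the spaces Γ, $G$, $Z\times AN$ and $\mathbb R^b\times\prod X_i$ are quasi-isometric. Hence there is a bi-Lipschitz homeomorphism
$$\operatorname{Con}_D(\Gamma)\cong\mathbb R^b\times\prod_{i=1}^m\operatorname{Con}_D(X_i).\tag{4}$$

**(a)** If CH holds, Proposition 6 shows that the right side of (4) is independent of $D$ up to isometry.

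**(b)** If CH fails, Propositions 5 and 9 give $2^{\mathfrak c}$ ultrafilters $D$ whose cones $\operatorname{Con}_D(X_1)$ are pairwise nonhomeomorphic. By (4) and Theorem KL(i), the homeomorphism type of $\operatorname{Con}_D(\Gamma)$ determines the homeomorphism types of its $m$ factors $\operatorname{Con}_D(X_i)$, up to order. So each type of $\operatorname{Con}_D(\Gamma)$ occurs for at most $m$ of these ultrafilters.

Thus Γ has at least $2^{\mathfrak c}$ asymptotic cones up to homeomorphism. It has no more, since there are at most $2^{\mathfrak c}$ ultrafilters on $\mathbb N$. ∎
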